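\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\bfseries\arabic{enumi}.}}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Unbalanced Line Arrangements]
{Terao's Conjecture for Unbalanced Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 14N20, 52C35, 11P70}

\keywords{line arrangement, free arrangement, Terao's conjecture,
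logarithmic vector field, sumset}

\begin{abstract}
We prove Terao's conjecture for free arrangements of complex lines
whose exponents $(1,d_1,d_2)$ satisfy $d_2\ge 2d_1-5$.  For triangular
arrangements, we prove it in the range $3d_2\ge 4d_1-5$.  We also show
that the lattice of a triangular arrangement of $n$ lines determines
the least degree of a logarithmic vector field whenever the roots of
the reduced characteristic polynomial are real and differ by more than
$(n-3)/7$.  The conjecture is not settled here for exponents closer
together.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A=\{H_1,\dots,H_n\}$ be an arrangement of lines in $\CP^2$, with
defining polynomial $Q$ in $S=\C[x,y,z]$.  The derivations of $S$ that
preserve the ideal $(Q)$ form a graded module $D(\A)$.  The
arrangement is {\em free} if this module is free.  The degrees
$(1,d_1,d_2)$ of a homogeneous basis containing the Euler derivation,
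listed with $d_1\le d_2$, are then its {\em exponents}.  They satisfy
$d_1+d_2=n-1$, and can be read from the intersection lattice.  Terao
conjectured that freeness itself depends only on the lattice, see
\cite{OT,Yo}.  We say that the conjecture {\em holds for} a free
arrangement if every complex arrangement with the same lattice is
free.  In this paper, we study the conjecture when the ratio $d_2/d_1$
is bounded away from one.

The conjecture is known for at most fourteen lines \cite{BK}, and the
preprint \cite{Tw} treats arrangements of at most twenty lines.  For
arbitrary $n$, it holds if $d_1\le 5$, see Faenzi-Vall\`es \cite{FV}
and Abe \cite{Ab}.  Abe also showed that it holds if some line of $\A$
carries more than $d_1$ intersection points.  Dimca \cite{Di} proved
it when $\A$ has a point of multiplicity at least $d_1$, and when
$d_1\le\sqrt{2n+1}-1$.  Among conditions on the exponents alone, the
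last is the best we know to have been stated for large $n$.  In
Theorem~\ref{thm:general}, we replace it by the linear bound
$d_1\le(n+4)/3$, that is, $d_2\ge 2d_1-5$.

Call $\A$ {\em triangular} if it consists of the three sides of a
triangle, together with any number of further lines through its
vertices.  This class contains the full monomial reflection
arrangements of rank three.  It was investigated in connection with
Terao's conjecture by Marchesi-Vall\`es \cite{MV}.  They showed that
each triangular lattice has a realization defined by roots of unity,
and gave conditions for such realizations to be free.  They also found
a free and a non-free triangular arrangement with the same number of
points of each multiplicity.  Our main result,
Theorem~\ref{thm:main}, is that the conjecture holds for all free
triangular arrangements with $3d_2\ge 4d_1-5$, that is,
$d_1\le(3n+2)/7$.  Since $d_1$ can be as large as $(n-1)/2$, this falls
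short of the full conjecture, even for triangular arrangements.

Both results are obtained by studying the least degree $r(\A)$ of an
element of $D(\A)$ that is not a multiple of the Euler derivation.  In
general, the lattice does not determine this number, see
\cite{Zi,DP}.  Its relation to freeness is recalled in
Section~\ref{sec:bundles}.  In Section~\ref{sec:inflection}, we show
that the failure of freeness produces a singular point on the curve
obtained by removing the lines of $\A$ from the inflection curve of a
derivation of degree $r(\A)$.  Inflection curves were used to bound the
number of invariant lines of a vector field by
Art\'es-Gr\"unbaum-Llibre \cite{AGL} and Pereira \cite{Pe}, and were
applied to arrangements by Pereira-Yuzvinsky \cite{PY}.

A triangular arrangement is given by three finite subsets of $\C^*$,
and its lattice records the solutions of $uvw=1$ in these sets.  In
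Section~\ref{sec:syzygies}, we show that a derivation of small degree
forces a gap in the values of the function that counts such solutions.
In Section~\ref{sec:periods}, we deduce from this gap that the
invariant lines of the derivation are permuted by a large group of
roots of unity.  The lattice retains enough of this symmetry to
produce a derivation of the same degree in every other realization.
The passage from many solutions to a large group of periods is in the
spirit of the theorems of Kneser \cite{Kn} and Pollard \cite{Po} on
sumsets, see also Grynkiewicz \cite{Gr}, although we do not use these
theorems.  Section~\ref{sec:examples} exhibits arrangements to which
Theorem~\ref{thm:main} applies and the criteria listed above do not.

\section{Logarithmic Bundles}
\label{sec:bundles}

This section collects standard facts on vector fields tangent to an
arrangement, see \cite{Ab,FV,Yo}.  The proofs are short, so we include
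them.

The degree of a homogeneous derivation is the degree of its
coefficients.  Let $\theta_E$ be the Euler derivation, and put
$D_0(\A)=D(\A)/S\theta_E$.  Then $r=r(\A)$ is the least degree of a
non-zero element of $D_0(\A)$.  The sheaf $\E$ on $\CP^2$ associated to
this module is locally free of rank two, and
$H^0(\E(k))=D_0(\A)_k$ for all $k$.  The twist $\T=\E(1)$ is the sheaf
of vector fields tangent to all lines of $\A$.  The arrangement is free
with exponents $(1,d_1,d_2)$ if and only if
$\E\simeq\OO(-d_1)\oplus\OO(-d_2)$.

If $m_p$ is the number of lines through the intersection point $p$, the
{\em reduced characteristic polynomial} of $\A$ is
\[
\chi_0(t)=t^2-(n-1)t+b_2,\qquad b_2=\sum_p(m_p-1)-(n-1).
\]
It depends only on the lattice.  The Chern classes of $\E$ are given by
$c_1(\E)=1-n$ and $c_2(\E(k))=\chi_0(k)$, see \cite{MS}.  In particular,
$\chi_0(t)=(t-d_1)(t-d_2)$ for a free arrangement.

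\begin{prop} \label{prop:zeros}
Let $\theta\in D_0(\A)$ be a non-zero element of degree $r=r(\A)$.
\begin{enumerate}
\item \label{item:zeros1}
As a section of $\E(r)$, it has a finite zero scheme, of length
$\chi_0(r)$.

\item \label{item:zeros2}
The arrangement $\A$ is free if and only if $\chi_0(r)=0$.

\item \label{item:zeros3}
If $\chi_0$ has real roots $t_1\le t_2$, then $r\le t_1$.
\end{enumerate}
\end{prop}
\begin{proof}
A section vanishing along a curve could be divided by the equation of
that curve, which would lower its degree.  So the zero scheme is finite,
and its length is $c_2(\E(r))$.  If it is empty, then $\E$ is an
extension of two line bundles, and every such extension on $\CP^2$
splits.  Conversely, if $\A$ is free, then $r=d_1$.

The discriminant of $\chi_0$ is $c_1(\E)^2-4c_2(\E)$.  By
Schwarzenberger's inequality \cite[Ch.~II, \S1.2]{OSS}, this number is
negative for a stable bundle of rank two on $\CP^2$.  Hence, if the
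roots are real, $\E$ is not stable, and $r\le(n-1)/2=(t_1+t_2)/2$.
Since $\chi_0(r)\ge0$, we get $r\le t_1$.
\end{proof}

\begin{cor} \label{cor:drop}
Let $\B$ be free with exponents $(1,d_1,d_2)$.  If $\A$ has the same
lattice as $\B$ and is not free, then $r(\A)\le d_1-1$.
\end{cor}

A non-zero section of $\E(r)|_H$, where $H\in\A$, may be zero when
regarded as a twisted vector field on $H$.  To control this, let $n_H$
denote the number of intersection points of $\A$ on $H$.

\begin{lem} \label{lem:line}
Let $H\in\A$, and let $\theta\in D_0(\A)$ be non-zero of degree
$r=r(\A)$.
\begin{enumerate}
\item \label{item:line1}
If $\theta$ vanishes along $H$ as a vector field, then $r\ge n-n_H$.
Otherwise, $r\ge n_H-1$.

\item \label{item:line2}
If $\A$ is free with exponents $(1,d_1,d_2)$, then $n-n_H\ge d_1$.
\end{enumerate}
\end{lem}
\begin{proof}
A local section of $\T$ restricts to a vector field on $H$ that vanishes
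at the intersection points.  Locally, every such field on $H$ arises in
this way, since the radial field centered at an intersection point is
tangent to all lines through that point.  Twisting and comparing
degrees, we obtain an exact sequence
\[
0\longrightarrow\OO_H(n_H-n)\longrightarrow\E|_H\longrightarrow
\OO_H(1-n_H)\longrightarrow0.
\]
The restriction of $\theta$ is a non-zero section of $\E(r)|_H$ by
Proposition~\ref{prop:zeros}.\ref{item:zeros1}.  It lies in the
subbundle exactly when $\theta$ vanishes along $H$ as a vector field.
This proves the first assertion.  If $\A$ is free, the surjection in the
sequence forces $n_H-1\le d_2=n-1-d_1$.
\end{proof}

\section{Inflection Curves}
\label{sec:inflection}

For a derivation $\theta$ of degree $r$, the {\em inflection polynomial}
\[
I(\theta)=\det\begin{pmatrix}
x & y & z\\
\theta(x) & \theta(y) & \theta(z)\\
\theta^2(x) & \theta^2(y) & \theta^2(z)
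\end{pmatrix}
\]
is homogeneous of degree $3r$, see \cite{Pe}.  Adding to $\theta$ a
multiple of $\theta_E$ by a homogeneous rational function of degree
$r-1$ changes this matrix by row operations that preserve the
determinant.  In an affine chart, let $\xi$ be the vector field defined
by $\theta$, and let $\nabla$ be the flat connection.  It follows that,
up to a non-zero constant,
\begin{equation} \label{eq:affine}
I(\theta)=\det(\xi,\nabla_\xi\xi).
\end{equation}

\begin{prop} \label{prop:inflection}
Suppose that $\A$ is not free, and let $\theta\in D_0(\A)$ be non-zero of
degree $r=r(\A)$.  If $\theta$ vanishes as a vector field along no line
of $\A$, then $n\le 3r-2$.
\end{prop}
\begin{proof}
Off the arrangement, $\T$ is the full tangent sheaf.  So
Proposition~\ref{prop:zeros}.\ref{item:zeros1} and the hypothesis imply
that the vector field $\theta$ has finitely many zeros.

Suppose that $I(\theta)=0$.  By \eqref{eq:affine}, all integral curves of
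$\theta$ lie on lines, so there are infinitely many invariant lines.  Any
two of them meet at a zero of $\theta$, so infinitely many pass through
one point.  Then $\theta$ is a polynomial multiple of the field of degree
zero tangent to the pencil at that point.  As its zeros are isolated,
$r=0$.  But then all lines of $\A$ belong to this pencil, and $\A$ is
free.  Hence $I(\theta)\neq0$.

Let $\xi$ and $\eta$ be local sections of $\T$ in an affine chart.  They
are parallel along each line of $\A$, so $\det(\xi,\eta)\in(Q)$.  If $f$
is an affine equation of a line of $\A$, then
$(\nabla_\xi\eta)(f)=\xi(\eta(f))\in(f)$.  Thus $\nabla_\xi\eta$ is again
a section of $\T$.  By \eqref{eq:affine}, we may therefore write
$I(\theta)=QK$, where $K$ is a non-zero polynomial of degree $3r-n$.

Since $\A$ is not free, Proposition~\ref{prop:zeros} provides a point $p$
at which $\theta$ vanishes as a section of $\E(r)$.  If $\m$ is the
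maximal ideal at $p$, the vector field defined by $\theta$ has the form
$\xi=f_1\xi_1+f_2\xi_2$, with $f_i\in\m$ and $\xi_i\in\T_p$.  Then
\[
\nabla_\xi\xi=f_1\nabla_{\xi_1}\xi+f_2\nabla_{\xi_2}\xi\in\m\T_p,
\]
and so $\det(\xi,\nabla_\xi\xi)\in\m^2Q$.  Thus $K$ vanishes to order at
least two at $p$, which gives $3r-n\ge2$.
\end{proof}

\begin{thm} \label{thm:general}
Terao's conjecture holds for every free arrangement of complex lines
with exponents $(1,d_1,d_2)$ such that $d_2\ge 2d_1-5$.
\end{thm}
\begin{proof}
Let $\B$ be free with exponents $(1,d_1,d_2)$, and suppose that $\A$ has
the same lattice and is not free.  The numbers $n_H$ are the same for the
two arrangements.  By Corollary~\ref{cor:drop} and
Lemma~\ref{lem:line}.\ref{item:line2}, we have
$r(\A)<d_1\le n-n_H$ for every $H\in\A$.  So
Lemma~\ref{lem:line}.\ref{item:line1} shows that
Proposition~\ref{prop:inflection} applies to $\A$.  It yields
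\[
d_1+d_2+1=n\le 3(d_1-1)-2,
\]
that is, $d_2\le 2d_1-6$.
\end{proof}

\begin{rem}
The slightly smaller range $d_2\ge 2d_1-3$ can also be reached by
combining earlier results.  If no point has multiplicity greater than
$2n/3$, an inequality of Langer \cite[Prop.~11.3.1]{La} gives a line with
$n_H\ge n/3+1$, and Abe's criterion \cite{Ab} applies.  Otherwise,
Dimca's criterion \cite{Di} on points of large multiplicity applies.
\end{rem}

\section{Syzygies}
\label{sec:syzygies}

From now on, $\A$ is triangular.  In suitable coordinates,
$Q=xyz\,ABC$, where
\[
A=\prod_{u\in X}(y-uz),\qquad B=\prod_{v\in Y}(z-vx),\qquad
C=\prod_{w\in Z}(x-wy),
\]
and $X$, $Y$, $Z$ are finite subsets of $\C^*$, of cardinalities $a$,
$b$, $c$.  The lines indexed by $u$, $v$, $w$ are concurrent if and only
if $uvw=1$.  An arrangement with the same lattice is again triangular.
It is given by three sets $\bar X$, $\bar Y$, $\bar Z$, together with
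bijections $u\mapsto\bar u$, $v\mapsto\bar v$, $w\mapsto\bar w$ from $X$,
$Y$, $Z$ onto these sets, such that
\begin{equation} \label{eq:lattice}
uvw=1\quad\Longleftrightarrow\quad\bar u\bar v\bar w=1.
\end{equation}
The three sets play symmetric roles, and each statement below is also
used with the roles permuted.

A {\em syzygy} of degree $N$ of $(X,Y,Z)$ is a triple
$\theta=(\theta_1,\theta_2,\theta_3)$ of forms of degree $N$, not all
zero, such that
\[
\theta_1+\theta_2+\theta_3=0,\qquad A\mid\theta_1,\quad B\mid\theta_2,
\quad C\mid\theta_3.
\]
Call it {\em primitive} if its entries have no common factor.  A
derivation tangent to the sides of the triangle can be written as
$xp_1\partial_x+yp_2\partial_y+zp_3\partial_z$.  It is tangent to the line
$y=uz$ if and only if $y-uz$ divides $p_2-p_3$.  Sending it to
$(p_2-p_3,\,p_3-p_1,\,p_1-p_2)$ thus identifies the non-zero elements of
$D_0(\A)_{N+1}$ with the syzygies of degree $N$.  In particular, the least
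degree of a syzygy is $r(\A)-1$.

For any $u\in\C^*$, put
\[
\rho(u)=\#\{(v,w)\in Y\times Z\mid uvw=1\}=|uY\cap Z^{-1}|.
\]
Let $\tau=\sum_{u\in X}\rho(u)$ be the number of concurrent triples.
Associate to $(X,Y,Z)$ and an integer $N$ the numbers
\begin{equation} \label{eq:numbers}
\sigma=a+b+c,\qquad \e=\sigma-2N,\qquad q=(N-a)(N-b-c)+bc-\tau.
\end{equation}
Here $\sigma=n-3$, and a count of intersection points gives
$b_2=ab+bc+ca+\sigma+1-\tau$.  Consequently $q=\chi_0(N+1)$, and the
discriminant of $\chi_0$ is
\begin{equation} \label{eq:disc}
\e^2-4q=\sigma^2-4(ab+bc+ca)+4\tau.
\end{equation}

\begin{lem} \label{lem:syz}
\
\begin{enumerate}
\item \label{item:syz1}
The triple $(X,Y,Z)$ has a syzygy of degree $|Z\cup(XY)^{-1}|$.

\item \label{item:syz2}
If $\theta$ is a primitive syzygy of degree $N$, then every syzygy of
degree less than $\sigma-N$ is a polynomial multiple of $\theta$.
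\end{enumerate}
\end{lem}
\begin{proof}
Let $C'$ be the product of the forms $x-wy$ with $w\in Z\cup(XY)^{-1}$.
The curves $A=0$ and $B=0$ meet transversely, and $C'$ vanishes at all
their common points.  So $C'\in(A,B)$, and this gives the required
syzygy.

If $\theta$ and $\theta'$ are syzygies, the polynomial
$\theta_1\theta'_2-\theta_2\theta'_1=\theta_2\theta'_3-\theta_3\theta'_2$
is divisible by $ABC$.  If its degree is less than $\sigma$, it vanishes,
and $\theta'$ is a rational multiple of $\theta$.  When $\theta$ is
primitive, the multiplier is a polynomial.
\end{proof}

The degree in Lemma~\ref{lem:syz}.\ref{item:syz1} need not be determined
by the lattice.  An equality $uv=u'v'$ is not recorded there unless the
common value lies in $Z^{-1}$.

\begin{lem} \label{lem:gap}
Let $\theta$ be a syzygy of degree $N$ of $(X,Y,Z)$, and let $u\in\C^*$.
\begin{enumerate}
\item \label{item:gap1}
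If $y-uz$ divides $\theta_1$ but not $\theta_2$, then $\rho(u)\ge b+c-N$.

\item \label{item:gap2}
If $y-uz$ does not divide $\theta_1$, then $\rho(u)\le N-a$.
\end{enumerate}
\end{lem}
\begin{proof}
The line $y=uz$ meets the curve $B=0$ in $b$ points and the curve $C=0$
in $c$ points, and $\rho(u)$ of these points are common to both.  In the
first case, $\theta_2=-\theta_3$ restricts to a non-zero form of degree
$N$ on this line, which vanishes at all $b+c-\rho(u)$ points.  In the
second case, $u\notin X$, so $A$ is non-zero at the $\rho(u)$ common
points.  As $\theta_1=-\theta_2-\theta_3$ vanishes there, they are zeros
of the non-zero restriction of $\theta_1/A$, which has degree $N-a$.
\end{proof}

Let $\theta$ be a primitive syzygy with no zero entry.  Its {\em saturated
triple} consists of the sets of all $u$, $v$, $w$ in $\C^*$ for which
$y-uz$ divides $\theta_1$, $z-vx$ divides $\theta_2$, and $x-wy$ divides
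$\theta_3$, respectively.  The next lemma allows us to pass to such a
triple.

\begin{lem} \label{lem:saturate}
Let $\theta$ be a syzygy of $(X,Y,Z)$ of least degree $N$, and assume that
no entry of $\theta$ is zero.  Write $\theta=g\wt\theta$, with $\wt\theta$
primitive of degree $\wt N$, and let $(\wt X,\wt Y,\wt Z)$ be the
saturated triple of $\wt\theta$.
\begin{enumerate}
\item \label{item:sat1}
Up to a constant, $g$ is the product of the linear forms indexed by
$X\setminus\wt X$, $Y\setminus\wt Y$ and $Z\setminus\wt Z$.

\item \label{item:sat2}
For some integer $j\ge0$, the numbers \eqref{eq:numbers} associated to
$(\wt X,\wt Y,\wt Z)$ and $\wt N$ satisfy
\[
\wt\sigma\le\sigma+j,\qquad\wt\e=\e+j,\qquad\wt q\le q.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The indicated product divides $g$, and its product with $\wt\theta$ is
already a syzygy of $(X,Y,Z)$.  So the first assertion follows from the
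minimality of $N$.

For the second, we modify the triple one element at a time.  First remove
the elements listed in the first assertion, each time dividing the syzygy
by the corresponding linear form.  Removing $u$ from $X$ lowers both $a$
and $N$ by one, and changes $q$ by $\rho(u)-(N-a)$.  The form $y-uz$ does
not divide the first entry of the new syzygy.  So this change is at most
zero, by Lemma~\ref{lem:gap}.\ref{item:gap2}.

The syzygy is now $\wt\theta$.  Adjoin the remaining elements of $\wt X$,
$\wt Y$ and $\wt Z$.  Adjoining $u$ to $X$ raises $a$ by one, and changes
$q$ by $(b+c-N)-\rho(u)$.  Since $\wt\theta$ is primitive, this is at most
zero, by Lemma~\ref{lem:gap}.\ref{item:gap1}.  Each step of either kind
raises $\e$ by one and changes $\sigma$ by one.  Take $j$ to be the number
of steps.
\end{proof}

\section{Periods}
\label{sec:periods}

The two bounds of Lemma~\ref{lem:gap} differ by $\e$.  For a saturated
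triple, they apply to the elements of $X$ and of its complement,
respectively.  We now use this gap to find a group of periods.

\begin{prop} \label{prop:periods}
Let $(X,Y,Z)$ be the saturated triple of a primitive syzygy of degree $N$
with no zero entry, labeled so that $a\le b$ and $a\le c$.  Suppose that
$\e>0$, and that there is a real number $\delta\ge0$ with
\[
\delta^2\le\e^2-4q\qquad\text{and}\qquad\sigma<5\e+2\delta.
\]
Then $X$ is a coset of a finite subgroup of $\C^*$, and
\[
XY=Z^{-1},\qquad XZ=Y^{-1},\qquad b=c=N.
\]
\end{prop}
\begin{proof}
No entry of the syzygy is zero, so $a$, $b$, $c$ are at most $N$.  Put
$\alpha=a-\e$ and $\beta=|b-c|$.  Since $\alpha=(N-b)+(N-c)$, we have
$0\le\beta\le\alpha$.  In particular, $a\ge\e>0$, and the three sets are
non-empty.  By Lemma~\ref{lem:gap},
\begin{equation} \label{eq:gap}
\rho(u)\ge N-a+\e\quad\text{for }u\in X,\qquad
\rho(u)\le N-a\quad\text{for }u\notin X.
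\end{equation}
For $\gamma$ and $u$ in $\C^*$, we have
$|\rho(\gamma u)-\rho(u)|\le|\gamma Y\setminus Y|$.  Thus \eqref{eq:gap}
implies that
\begin{equation} \label{eq:period}
|\gamma Y\setminus Y|<\e\quad\Longrightarrow\quad\gamma X=X.
\end{equation}
In particular, the stabilizer of $Y$ in $\C^*$ is contained in that of
$X$.  By symmetry, the three sets have the same stabilizer, a finite group
$G$.  The function $\rho$ is constant on the cosets of $G$.

Suppose that $X$ contains more than one coset of $G$.  Choose $u$ and $u'$
from two distinct cosets in $X$ on which $\rho$ is largest.  Then
$\rho(u)+\rho(u')\ge2\tau/a$.  The sets $uY\cap Z^{-1}$ and
$u'Y\cap Z^{-1}$ both lie in a set of $c$ elements, so
\[
|uY\cap u'Y|\ge\rho(u)+\rho(u')-c.
\]
The element $\gamma=u'/u$ is not in $G$.  By \eqref{eq:period},
\[
\e\le|\gamma Y\setminus Y|=b-|uY\cap u'Y|\le b+c-2\tau/a.
\]
Multiply by $2a$, and eliminate $\tau$ by means of \eqref{eq:disc}.  This
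gives
\[
2a\e\le a^2+(b-c)^2-(\e^2-4q)\le a^2+\beta^2-\delta^2,
\]
or $\alpha^2+\beta^2\ge\e^2+\delta^2$.  Now
$(3\alpha+\beta)^2-8(\alpha^2+\beta^2)=(\alpha-\beta)(\alpha+7\beta)\ge0$.
Therefore
\[
(3\alpha+\beta)^2\ge8(\e^2+\delta^2)\ge4(\e+\delta)^2.
\]
As $a$ is the smallest of the three cardinalities, we obtain
\[
\sigma\ge3a+\beta=3\e+3\alpha+\beta\ge5\e+2\delta,
\]
contrary to hypothesis.

Hence $X=u_0G$ is a single coset.  By the analogues of \eqref{eq:gap} for
$Y$ and $Z$, every element of these sets belongs to a concurrent triple.
So $Z^{-1}\subseteq XY=u_0Y$ and $Y^{-1}\subseteq XZ=u_0Z$.  It follows
that $b=c$, and that both inclusions are equalities.  By
Lemma~\ref{lem:syz}.\ref{item:syz1}, there is a syzygy of degree $c$.
Since $c\le N<\sigma-N$, it is a multiple of the given one by
Lemma~\ref{lem:syz}.\ref{item:syz2}.  Thus $c=N$.
\end{proof}

The saturated triple contains lines that are not in $\A$, and their
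counterparts need not exist a priori in another realization of the
lattice.  We recover the ones we need by a counting argument of the kind
used to test homomorphisms, compare Blum-Luby-Rubinfeld \cite{BLR}.

\begin{thm} \label{thm:transfer}
Let $\A$ be a triangular arrangement of $n$ lines.  Suppose that $\chi_0$
has real roots $t_1\le t_2$, and put $\delta=t_2-t_1$ and
$\e=n-1-2r(\A)$.  If
\[
n-3<5\e+2\delta,
\]
then $r(\B)\le r(\A)$ for every arrangement $\B$ with the same lattice as
$\A$.
\end{thm}
\begin{proof}
Let $\A$ and $\B$ be given by $(X,Y,Z)$ and $(\bar X,\bar Y,\bar Z)$, as in
\eqref{eq:lattice}.  Let $\theta$ be a syzygy of $(X,Y,Z)$ of degree
$N=r(\A)-1$.  We must find a syzygy of $(\bar X,\bar Y,\bar Z)$ of degree
at most $N$.  The number $\e$ agrees with the one in \eqref{eq:numbers},
and $\delta^2=\e^2-4q$.  By
Proposition~\ref{prop:zeros}.\ref{item:zeros3}, we have $\delta\le\e$.
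Hence $2N+\e=\sigma<7\e$, that is,
\begin{equation} \label{eq:third}
N<3\e.
\end{equation}

Suppose first that an entry of $\theta$ vanishes, say $\theta_3=0$.  Then
$AB$ divides $\theta_1=-\theta_2$, so $N\ge a+b$.  The analogue for $\B$ of
$(AB,-AB,0)$ is a syzygy of degree $a+b$, as required.

Otherwise, use the notation of Lemma~\ref{lem:saturate}.  That lemma gives
$\wt\e>0$, together with
\[
\delta^2\le\wt\e^{\,2}-4\wt q\qquad\text{and}\qquad
\wt\sigma<5\wt\e+2\delta.
\]
So Proposition~\ref{prop:periods} applies.  After relabeling,
\begin{equation} \label{eq:closed}
\wt X\wt Y=\wt Z^{-1},\qquad\wt X\wt Z=\wt Y^{-1},\qquad
|\wt X|\le|\wt Y|=|\wt Z|=\wt N.
\end{equation}
Put $X_1=X\cap\wt X$, $Y_1=Y\cap\wt Y$ and $Z_1=Z\cap\wt Z$.  By
Lemma~\ref{lem:saturate}.\ref{item:sat1}, these sets are obtained from $X$,
$Y$, $Z$ by removing $e=N-\wt N$ elements in all.  Let
$b'=|\wt Y\setminus Y_1|$ and $c'=|\wt Z\setminus Z_1|$.  Since
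\eqref{eq:closed} is symmetric in $\wt Y$ and $\wt Z$, we may assume that
$c'\le b'$.  We have
\[
|X_1|-b'-c'=(\sigma-e)-2\wt N=\e+e\ge\e.
\]
As $|X_1|\le N<3\e$ by \eqref{eq:third}, this gives $b'+c'<2\e$.  Thus
$c'<\e$, and
\begin{equation} \label{eq:room}
|X_1|>b'+2c'.
\end{equation}

We claim that, for $u,u'\in X_1$ and $v,v'\in Y_1$,
\begin{equation} \label{eq:claim}
uv=u'v'\quad\Longrightarrow\quad\bar u\bar v=\bar u'\bar v'.
\end{equation}
Assume that $uv=u'v'$.  For $s\in X_1$, consider the elements
\[
w=(sv)^{-1},\qquad w'=(sv')^{-1},\qquad v''=sv/u'=sv'/u.
\]
By \eqref{eq:closed}, the first two lie in $\wt Z$, and $v''=(u'w)^{-1}$
lies in $\wt Y$.  Each of them is an injective function of $s$.  So
\eqref{eq:room} allows us to choose $s$ with $w,w'\in Z_1$ and
$v''\in Y_1$.  Then
\[
(s,v,w),\qquad(u',v'',w),\qquad(s,v',w'),\qquad(u,v'',w')
\]
are concurrent triples of $\A$.  By \eqref{eq:lattice}, we have
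$\bar s\bar v=\bar u'\bar v''$ and $\bar s\bar v'=\bar u\bar v''$.
Dividing one equation by the other proves \eqref{eq:claim}.

Now let $u\in X_1$ and $v\in Y_1$.  If $(uv)^{-1}\in Z_1$, then
$(\bar u\bar v)^{-1}\in\bar Z_1$.  Otherwise, $(uv)^{-1}$ is one of the
$c'$ elements of $\wt Z\setminus Z_1$, and this element determines
$\bar u\bar v$ by \eqref{eq:claim}.  Consequently,
\[
|\bar Z_1\cup(\bar X_1\bar Y_1)^{-1}|\le|Z_1|+c'=\wt N.
\]
By Lemma~\ref{lem:syz}.\ref{item:syz1}, the triple
$(\bar X_1,\bar Y_1,\bar Z_1)$ has a syzygy of degree at most $\wt N$.
Multiplying it by the equations of the $e$ remaining lines of $\B$ gives a
syzygy of $(\bar X,\bar Y,\bar Z)$ of degree at most $N$.
\end{proof}

\begin{cor} \label{cor:mdr}
Let $\A$ be a triangular arrangement of $n$ lines.  If the roots of
$\chi_0$ are real and differ by more than $(n-3)/7$, then $r(\A)$ is
determined by the lattice of $\A$.
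\end{cor}
\begin{proof}
Every realization of the lattice has $\e\ge\delta$, by
Proposition~\ref{prop:zeros}.\ref{item:zeros3}.  So
Theorem~\ref{thm:transfer} applies to any two realizations, in either
order.
\end{proof}

We can now prove the main result.

\begin{thm} \label{thm:main}
Terao's conjecture holds for every free triangular arrangement with
exponents $(1,d_1,d_2)$ such that $3d_2\ge4d_1-5$.
\end{thm}
\begin{proof}
Let $\B$ be such an arrangement, and suppose that $\A$ has the same lattice
and is not free.  Put $\delta=d_2-d_1$.  By Corollary~\ref{cor:drop}, we
have $r(\A)\le d_1-1$, so $\e=n-1-2r(\A)\ge\delta+2$.  The hypothesis on the
exponents is equivalent to $n-3\le7\delta+8$.  Hence $n-3<5\e+2\delta$, and
Theorem~\ref{thm:transfer} gives
\[
d_1=r(\B)\le r(\A)\le d_1-1,
\]
a contradiction.
\end{proof}

\section{Examples}
\label{sec:examples}

Let $\mu_N$ denote the group of $N$-th roots of unity.  Choose subsets
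$X'$, $Y'$, $Z'$ of $\mu_N$ with $|X'|+|Y'|+|Z'|<N$, and let $\A$ be the
triangular arrangement given by their complements in $\mu_N$.  The syzygy
\[
(y^N-z^N,\ z^N-x^N,\ x^N-y^N)
\]
is primitive, and has least degree by
Lemma~\ref{lem:syz}.\ref{item:syz2}.  So $r(\A)=N+1$.  By inclusion and
exclusion, $q=\chi_0(N+1)$ is the number of solutions of $uvw=1$ in
$X'\times Y'\times Z'$.  Thus $\A$ is free exactly when there are no such
solutions, compare \cite{MV}.

\subsection{Free Arrangements}
Let $W\subset\mu_N$ satisfy $W=W^{-1}$ and $WW=\mu_N\setminus W$.  Haviv
and Levy \cite{HL} showed that such sets exist for all large $N$, with
$k=|W|$ bounded by a constant multiple of $\sqrt N$.  Take $X'=Y'=Z'=W$,
with $N$ large, so that $2\le k\le 2N/9$.  Then $q=0$, and $\A$ is free with
\[
d_1=N+1,\qquad d_2=2N-3k+1.
\]
These exponents lie in the range of Theorem~\ref{thm:main}, so every
realization of the lattice of $\A$ is free.

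For $u\in X$, we have $u^{-1}\in WW$, and therefore $\rho(u)\ge N-2k+1$.
The corresponding line has $n_H=2+b+c-\rho(u)\le d_1$, and likewise for $Y$
and $Z$.  Each side of the triangle has $n_H=N-k+2<d_1$, and this is also
the largest multiplicity of a point.  So neither the criterion of \cite{Ab}
on lines nor that of \cite{Di} on points applies to $\A$.  Nor does
Theorem~\ref{thm:general}, since $d_2=2d_1-3k-1$.

\subsection{Non-Free Arrangements}
Let $k\ge3$ and $N=4k+2$, and let $\zeta$ generate $\mu_N$.  Take
\[
X'=\{\zeta,\dots,\zeta^k\},\qquad Y'=\{\zeta^{-1},\dots,\zeta^{-k}\},
\qquad Z'=\{1,\zeta\}.
\]
Here $n=10k+7$ and $q=2k-1$, so $\A$ is not free.  Nevertheless,
\[
\chi_0(t)=(t-4k-4)(t-6k-2).
\]
Since $3(6k+2)\ge4(4k+4)-5$, Theorem~\ref{thm:main} shows that this lattice
has no free complex realization.  For $k=3$, there are $37$ lines, and
$\chi_0(t)=(t-16)(t-20)$.

\subsection{The Limit of the Method}
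Let $X=Y=Z=\frac12\mu_h\cup\mu_h\cup2\mu_h$.  Then $\sigma=9h$ and
$\tau=7h^2$, so $\chi_0(t)=(t-4h-1)(t-5h-1)$.  The largest value of $n_H$
is $4h+2$.  By Proposition~\ref{prop:zeros} and Lemma~\ref{lem:line}, the
arrangement is free, and its syzygy of least degree $N=4h$ is primitive,
with no zero entry.  Each set in the saturated triple contains both $1$ and
$2$, so none is a coset of a finite group.  Thus the conclusion of
Proposition~\ref{prop:periods} fails here, with $\e=\delta=h$ and
$\sigma=9\delta$.  Since $d_2/d_1$ tends to $5/4$ in this family, reaching
that ratio would require an argument that allows several cosets in each of
the three sets.

\end{document}
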